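\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\barPhi}{\overline\Phi}
\newcommand{\Var}{\operatorname{Var}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\title{Sharp small-level Simes inequalities for Gaussian tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Simes test rejects a global null hypothesis when an ordered p-value
falls below a linear boundary. For Gaussian statistics with arbitrary
covariance, the best known bounds on its size that do not depend on the
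number $m$ of tests are $e\alpha$ for two-sided tests and $2e\alpha$ for
one-sided tests. We prove that in both cases the size is at most
$\alpha+C\alpha^{3/2}$, where $C$ is an absolute constant. The worst-case
size over all dimensions and covariances is therefore asymptotic to the
nominal level $\alpha$.

For two-sided tests we also prove the exact Simes inequality, with its
equality cases, for every covariance matrix and every
$\alpha\le m^{-A}$, where $A$ is an absolute constant. The cutoff known
previously came from a compactness argument and had no rate. The
conjecture that the exact inequality holds at every level remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

The test of \citet{simes} has size exactly $\alpha$ for independent
uniform p-values, and size at most $\alpha$ under suitable positive
dependence \citep{sarkar,by}. These conditions can fail for Gaussian
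statistics with a general covariance matrix. It is nevertheless
conjectured that the two-sided test is always valid \citep{bodnar}.

Let $Z\sim N_m(0,\Sigma)$, where $\Sigma$ is a possibly singular
correlation matrix, and let $\barPhi$ be the standard normal survival
function. For the two-sided p-values $P_i=2\barPhi(|Z_i|)$, put
\begin{equation}\label{eq:target}
 F_\Sigma(\alpha)=\Prob\left\{P_{(k)}\le\frac{k\alpha}m
 \text{ for some }1\le k\le m\right\},\qquad 0<\alpha<1.
\end{equation}
Write $F^+_\Sigma(\alpha)$ for the same probability with the one-sided
p-values $\barPhi(Z_i)$. The conjecture is that
$F_\Sigma(\alpha)\le\alpha$ for all $m$, $\Sigma$ and $\alpha$.

Two results are known without restrictions on $\Sigma$. \citet{zhang}
proved that, for each $m$, the conjecture holds below a cutoff $a_m>0$
which is not quantified. \citet{wei} proved
$F_\Sigma(\alpha)\le e\alpha$ and $F^+_\Sigma(\alpha)\le2e\alpha$ in
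every dimension. These results leave open whether a large number of
correlated tests can inflate an arbitrarily small level by a constant
factor.

Our first result shows that they cannot. Both $F_\Sigma(\alpha)$ and
$F_\Sigma^+(\alpha)$ are at most $\alpha+C\alpha^{3/2}$, whatever the
dimension and covariance (Theorem~\ref{thm:free}). The same bound holds
for the familywise error rates of the Hochberg and Hommel procedures
(Corollary~\ref{cor:proc}). If one logarithm of $m$ is allowed, the
excess is of order $\alpha^2$ up to logarithmic factors
(Proposition~\ref{prop:square}). For one-sided tests this exponent is
best possible.

Our second result concerns the exact inequality. We show that Zhang's
cutoff may be taken to be $a_m=m^{-A}$ for an absolute constant $A$
(Theorem~\ref{thm:exact}). The proof is direct and uses neither
subsequences nor induction.

We do not prove the full conjecture. The constants $C$ and $A$ can be
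computed from the proofs, but they are large, and our results do not
improve Wei's bounds at a level such as $0.05$.
Section~\ref{sec:related} compares them with earlier work. The proofs of
the theorems are in the two appendices.

\section{One bound for every number of tests}\label{sec:free}

In the following theorem, the dimension and covariance may change with
the level in any way.

\begin{theorem}[Dimension-free Simes bound]\label{thm:free}
There is an absolute constant $C$ such that, for every $m\ge1$, every
$m\times m$ correlation matrix $\Sigma$ and every $0<\alpha<1$,
\begin{equation}\label{eq:free}
 F_\Sigma(\alpha)\le\alpha+C\alpha^{3/2},\qquad
 F^+_\Sigma(\alpha)\le\alpha+C\alpha^{3/2}.
\end{equation}
In particular, $\sup_{m,\Sigma}F_\Sigma(\alpha)/\alpha$ and
$\sup_{m,\Sigma}F^+_\Sigma(\alpha)/\alpha$ tend to one as
$\alpha\downarrow0$.
\end{theorem}

The last assertion uses the equality under independence. The first bound
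in \eqref{eq:free} follows from the second: if $k$ two-sided p-values are
at most $k\alpha/m$, then $k$ of the $2m$ one-sided p-values of $(Z,-Z)$
are at most $k\alpha/(2m)$.

\begin{corollary}[Configurations with false nulls]\label{cor:proc}
Let $T\sim N_m(\theta,\Sigma)$. Test either all hypotheses $\theta_i=0$
by two-sided p-values or all hypotheses $\theta_i\le0$ by one-sided
p-values, and let $\pi_0>0$ be the proportion of true nulls. At level
$\alpha$, the procedures of \citet{hochberg} and \citet{hommel} have
familywise error rate at most $\alpha+C\alpha^{3/2}$. The
Benjamini--Hochberg (BH) procedure has false discovery rate at most
$u\log(1/u)+(1+2C)u$, where $u=\pi_0\alpha$.
\end{corollary}

\begin{proof}
The null p-values are at least those of the centered vector, so
\eqref{eq:free} applies to them. A false rejection by either of the
first two procedures forces the Simes test of the true nulls to reject.
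For BH we use the linking argument of \citet{su}. If the false discovery
proportion is at least $x>u$, the Simes test of the true nulls rejects at
level $u/x$. The false discovery rate is therefore at most
$u+\int_u^1\{u/x+C(u/x)^{3/2}\}\,dx$.
\end{proof}

\subsection{The size of the error term}

A simpler argument gives a smaller error unless $m$ is extremely large.

\begin{proposition}\label{prop:square}
There is an absolute constant $C$ such that, for all $m$, $\Sigma$ and
$0<\alpha\le1/2$, both $F_\Sigma(\alpha)$ and $F^+_\Sigma(\alpha)$ are at
most $\alpha+C\alpha^2\log(1/\alpha)\log(m/\alpha)$.
\end{proposition}

An error term is necessary for one-sided tests, as is known from the case
of two negatively correlated statistics \citep{samuelcahn}. For two
one-sided p-values with correlation parameter $\rho<0$,
inclusion--exclusion gives
\[
 F^+_\Sigma(\alpha)-\alpha=\int_0^{\alpha/2}\{f(p+\alpha/2)-f(p)\}\,dp,
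 \qquad
 f(p)=\barPhi\left(\frac{z_\alpha-\rho z_p}{\sqrt{1-\rho^2}}\right),
\]
where $z_p=\barPhi^{-1}(p)$. The integrand is positive. Take
$\rho=-1/\log(1/\alpha)$ and $p\in[\alpha/4,\alpha/2]$. The two arguments
of $\barPhi$ are then $z_\alpha+O(1/z_\alpha)$, and their difference has
order $|\rho|/z_\alpha$. The excess is thus at least a constant multiple
of $\alpha^2/\log(1/\alpha)$ for small $\alpha$. No exponent larger than
two is possible in the one-sided bound.

\subsection{Outline of the proof}

The classical proof under positive dependence conditions on one
statistic. It needs the rejection threshold to move in a single direction
as that statistic grows. Negative correlations destroy this monotonicity.
\citet{wei} recovers it on average by replacing the exceedance count with
a convex function of $Z$, and this replacement costs the factor $e$. We
keep a nonconvex statistic that is close to the count, and use Wei's
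convex statistic only to control the errors. There are three steps.

\paragraph{1. A substitute for convexity.}
We smooth the exceedance indicator over a window of width $\varepsilon$
on the logarithmic p-value scale. This costs a factor $e^\varepsilon$.
Call a point quiet if the convex statistic there is below a small
multiple of $\varepsilon/\alpha$. Along any ray from a quiet point, a
crossing of the smoothed boundary persists, after a small shift of its
threshold (Lemma~\ref{lem:ray}). If the regression residual of $Z$ on
$Z_i$ is quiet, this gives nearly the classical monotonicity for test
$i$.

\paragraph{2. Residuals that are not quiet.}
We group the logarithmic thresholds into dyadic ranges. In each range the
quiet points form a convex set, and Step~1 gives an inclusion between
Minkowski combinations of acceptance regions with this set. Gaussian
log-concavity then bounds the contribution of the other residuals by a
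constant times their probability. The acceptance regions need not be
convex.

\paragraph{3. Summing over ranges.}
The number of relevant ranges grows with $m$, so a maximal inequality is
not enough. We prove that the expected number of ranges in which the
convex statistic exceeds $t$ is $O(1/t)$ (Lemma~\ref{lem:scales}). The
total relative error is $O(\varepsilon+\alpha/\varepsilon)$, and we take
$\varepsilon=\sqrt\alpha$.

\section{Exact validity at polynomially small levels}\label{sec:exact}

We now return to two-sided tests. Let $\mathcal E_m$ be the set of
correlation matrices for which the statistics split into independent
groups, the members of each group being equal up to sign.

\begin{theorem}[Polynomial cutoff]\label{thm:exact}
There is an absolute constant $A$ such that, for every $m\ge2$ and every
$m\times m$ correlation matrix $\Sigma$,
\[
 F_\Sigma(\alpha)\le\alpha\qquad\text{whenever }0<\alpha\le m^{-A}.
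\]
In this range, equality holds if and only if $\Sigma\in\mathcal E_m$.
\end{theorem}

Equivalently, at level $\alpha$ the conjecture holds for up to
$\alpha^{-1/A}$ tests. In the same range, the two-sided Hochberg and
Hommel procedures control the familywise error rate at the nominal level.

\subsection*{Outline of the proof}

\paragraph{1. A pair of intermediate correlation.}
Nonmonotonicity increases $F_\Sigma(\alpha)/\alpha$ by at most
$m^2\alpha$. One pair with $1/100\le|\Sigma_{ij}|\le1-\alpha$ causes a
larger decrease, whatever the other correlations are
(Lemma~\ref{lem:middle}).

\paragraph{2. Nearly identical statistics.}
If there is no such pair, the statistics form very tight classes that are
weakly correlated with one another. Replacing each class by copies of its
standardized mean increases the rejection probability
(Lemma~\ref{lem:contract}).

\paragraph{3. Weakly correlated classes.}
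For exact copies with small correlations between classes, the decrease
due to pairs exceeds all interactions of higher order
(Lemma~\ref{lem:weak}). The bound on the correlations does not shrink
with $m$, which is what keeps the cutoff polynomial.

\section{Related work}\label{sec:related}

\subsection{Bounds that do not depend on the dimension}

The closest earlier result to Theorem~\ref{thm:free} is
\citet[Theorem~2.1 and Corollary~2.2]{wei}. The convex statistic $g_s$
in Appendix~\ref{app:free} is Wei's, and Lemma~\ref{lem:wei} is Wei's
stopping argument with its terminal term retained. Wei asks whether the
constant $e$ can be reduced to one. Theorem~\ref{thm:free} does this to
first order in $\alpha$, and also removes the one-sided constant $2e$.
Corollary~\ref{cor:proc} removes the same constants from the leading term
of Wei's bound on the false discovery rate.

For one-sided tests, \citet{chi} prove the bound $\alpha+o(\alpha)$ for
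each fixed covariance. \citet{lyuwang} make it uniform over covariances
in each fixed dimension. They also prove the dimension-free bound
$\alpha+\alpha^2/2+O(\alpha^3)$ when all correlations are nonpositive.
Theorem~\ref{thm:free} allows mixed signs and unbounded dimension
together.

The global null is essential for a bound asymptotic to $\alpha$. When
some nulls are false, the false discovery rate of BH can exceed $\alpha$
\citep{dobriban}, and its ratio to $\alpha$ can be unbounded as
$\alpha\downarrow0$ \citep{lei}.

\subsection{Exact inequalities}

Theorem~\ref{thm:exact} is a quantitative form of
\citet[Theorem~2.1]{zhang}, where the class $\mathcal E_m$ is identified.
We take two ideas from that paper: contracting nearly identical
statistics to their standardized mean, and separating pair effects from
terms that require three small p-values. Lemma~\ref{lem:middle} replaces
Zhang's extreme-value limits and induction. Zhang's results for three
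tests near level $0.05$, sparse covariance graphs and independent blocks
cover conventional levels and are not implied by ours. The same is true
of Wei's all-level result near independence.

\section{Concluding remarks}

Any counterexample to the two-sided conjecture must have
$m>\alpha^{-1/A}$, and it can exceed the level by at most
$C\alpha^{3/2}$. We have not obtained the exact inequality on an interval
of levels independent of $m$. The smoothing in Theorem~\ref{thm:free}
has a positive cost, whereas the deficit $\alpha-F_\Sigma(\alpha)$ can be
arbitrarily small. For one-sided tests, the best dimension-free exponent
of the error lies between $3/2$ and $2$.

\section*{How to read the proofs}

Appendix~\ref{app:free} proves Theorem~\ref{thm:free} and
Proposition~\ref{prop:square}. Appendix~\ref{app:exact} proves
Theorem~\ref{thm:exact}. They can be read separately. The letter $C$
denotes an absolute constant that may change at each occurrence, and
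$\phi$ is the standard normal density. Both appendices use the regression
\[
 Z=Y+Z_iv,
\]
where $v$ is the $i$th column of $\Sigma$ and the centered Gaussian
residual $Y$ is independent of $Z_i$. We suppress the dependence of $Y$
and $v$ on $i$.

\appendix
\section{Proof of the dimension-free bound}\label{app:free}

Put $\ell(z)=-\log\barPhi(z)$ and $\zeta=\ell^{-1}$. The function $\ell$
is increasing and convex on $\R$, and $\ell(Z_i)$ is standard
exponential. For $z\ge0$,
\begin{equation}\label{eq:ell}
 z\le\ell'(z)\le z+1,\qquad z^2/2\le\ell(z)\le z^2+2.
\end{equation}
We use two standard facts about a centered, possibly singular, Gaussian
vector $X$. First, for Borel sets and $0\le\theta\le1$, log-concavity
\citep{prekopa} gives
\begin{equation}\label{eq:PL}
 (1-\theta)D_1+\theta D_2\subset D\quad\Longrightarrow\quad
 \Prob(X\in D)\ge\Prob(X\in D_1)^{1-\theta}\Prob(X\in D_2)^\theta.
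\end{equation}
Second, let $X'=\frac12X+\frac{\sqrt3}2\widetilde X$, with $\widetilde X$
an independent copy of $X$. The Hermite expansion gives
$\Var\E[\varphi(X)\mid X']\le\frac14\Var\varphi(X)$. Hence, for bounded
measurable $\varphi$ and $\psi$,
\begin{equation}\label{eq:gap}
 \E\{\varphi(X)-\psi(X')\}^2\ge\tfrac34\Var\varphi(X).
\end{equation}

\subsection{The convex statistic}

For $s\ge1$ and $x\in\R^m$, define
\[
 g_s(x)=\frac{e^s}{2m}\sum_{j=1}^m\{\ell(|x_j|)-s\}_+.
\]
This function is even and convex in $x$, and $\E g_s(Z)=1$.

Let $K$ be closed, convex and symmetric. By \eqref{eq:PL},
$k_i(z)=\Prob(Y+zv\in K)$ is log-concave. It is also even, so it is
nonincreasing in $|z|$. In particular,
\begin{equation}\label{eq:anderson}
 \Prob(Y\in K)=k_i(0)\ge\Prob(Z\in K).
\end{equation}
Let $\Gamma$ have density $ue^{-u}$ on $(0,\infty)$, and put
$U_s=\zeta(s+\Gamma)$. Conditioning the $i$th summand on $Z_i$ gives
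\begin{equation}\label{eq:tilt}
 \E[g_s(Z)\one\{Z\in K\}]=\frac1m\sum_{i=1}^m\E k_i(U_s).
\end{equation}
The right side is nonincreasing in $s$. Write
$\mu_a(s)=\E\min\{g_s(Z),a\}$, which lies in $[0,1]$.

\begin{lemma}[Wei's stopping argument]\label{lem:wei}
Let $1\le b\le b'$, $a>0$ and $S=\max_{b\le s\le b'}g_s(Z)$. Then
\[
 \E[g_{b'}(Z)\one\{S\le a\}]+a\Prob(S>a)\le\mu_a(b).
\]
Consequently $\Prob\{\sup_{s\ge1}g_s(Z)>a\}\le1/a$, and the same bound
holds with $Y$ in place of $Z$.
\end{lemma}

\begin{proof}
Take a grid $b=s_0<\dots<s_n=b'$ and put
$K_j=\{x:\max_{l\le j}g_{s_l}(x)\le a\}$. Consider
\[
 W_j=\E[g_{s_j}(Z)\one\{Z\in K_j\}]+a\Prob(Z\notin K_j).
\]
By \eqref{eq:tilt}, replacing $g_{s_j}$ by $g_{s_{j+1}}$ does not
increase this expression. Neither does then replacing $K_j$ by $K_{j+1}$,
since $g_{s_{j+1}}>a$ on $K_j\setminus K_{j+1}$. Thus
$W_n\le W_0=\mu_a(b)$. Refine the grid and use continuity in $s$. The
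assertion for $Y$ follows from \eqref{eq:anderson}.
\end{proof}

The next lemma strengthens this maximal inequality by summing over
dyadic ranges.

\begin{lemma}[Expected number of large ranges]\label{lem:scales}
Put $S_b=\max_{b\le s\le2b}g_s(Z)$. For every $t\ge4$,
\[
 \sum_{b\in\{1,2,4,\dots\}}\Prob(S_b>t)\le\frac{96}t.
\]
\end{lemma}

\begin{proof}
We compare $S_b$ with the statistic at a much higher threshold, evaluated
on a noisy copy of $Z$. Let
$Z'=\frac12Z+\frac{\sqrt3}2\widetilde Z$ and $g'=g_{128b}(Z')$. The
residual $Y$ is independent of $(Z_i,Z_i')$. As in \eqref{eq:tilt}, for a
closed symmetric convex set $K$,
\[
 \E[g'\one\{Z\in K\}]
 =\frac1m\sum_i\E k_i\bigl(\tfrac12U_{128b}+\tfrac{\sqrt3}2N\bigr),
\]
where $N$ is an independent standard normal variable. By \eqref{eq:ell},
$U_{128b}\ge11\sqrt b$. The argument of $k_i$ is therefore at least
$4\sqrt b$ unless $N<-\sqrt{3b}$. Also
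$U_{2b}\le\sqrt{4b+2\Gamma}\le4\sqrt b$ unless $\Gamma>6b$. Each
exception has probability at most $1/(3b)$. Monotonicity of $k_i$ gives
\[
 \E[g'\one\{Z\in K\}]\le\E[g_{2b}(Z)\one\{Z\in K\}]+1/b.
\]
Apply this to the set defining $\{S_b\le a\}$, use Lemma~\ref{lem:wei},
and subtract $\E\min(g',a)=\mu_a(128b)$. We obtain
\begin{equation}\label{eq:slack}
 \E\bigl[(g'-a)_+\one\{S_b\le a\}+(a-g')_+\one\{S_b>a\}\bigr]
 \le\mu_a(b)-\mu_a(128b)+1/b.
\end{equation}

Let $\pi$ be the projection of $\R$ onto $[t/2,t]$. Integrate
\eqref{eq:slack} over $a\in[t/2,t]$. Keeping only the values of $a$
between $\pi(g')$ and $\pi(S_b)$ shows that the left side becomes at
least
\[
 \tfrac12\E\{\pi(g')-\pi(S_b)\}^2
 \ge\tfrac38\Var\pi(S_b)
 \ge\tfrac38\cdot\tfrac{t^2}4\,\Prob(S_b\le t/2)\Prob(S_b>t)
 \ge\tfrac{3t^2}{64}\Prob(S_b>t).
\]
Here we used \eqref{eq:gap}, and then $\Prob(S_b>t/2)\le2/t\le1/2$. For
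each $a$, the right sides of \eqref{eq:slack} sum over dyadic $b$ to at
most $7+2$, because the differences telescope. Their integrals therefore
sum to at most $9t/2$.
\end{proof}

\subsection{Crossings persist along rays}

Fix $0<\varepsilon\le1$, and put $\chi(u)=\min(u_+/\varepsilon,1)$.
Define the smoothed count and a multiple of the convex statistic by
\[
 h_s(x)=\frac{e^s}m\sum_j\chi\{\ell(x_j)-s\},\qquad
 G_s(y)=2e^2g_{s-2}(y)=\frac{e^s}m\sum_j\{\ell(|y_j|)-s+2\}_+,
\]
the latter for $s\ge3$.

\begin{lemma}[Rays from a quiet point]\label{lem:ray}
Let $\lambda>0$, $s\ge3$, $0\le\beta\le1$ and $\vartheta\ge0$. If
$h_s(x)\ge\lambda$ and $G_s(y)\le\beta\varepsilon\lambda/2$, then
\[
 h_{s+\beta\vartheta}\bigl(x+\vartheta(x-y)\bigr)\ge\lambda.
\]
\end{lemma}

\begin{proof}
Put $x'=x+\vartheta(x-y)$ and $d=\beta\vartheta$. Convexity gives
\begin{equation}\label{eq:extrap}
 \ell(x'_j)\ge\ell(x_j)+\vartheta\{\ell(x_j)-\ell(y_j)\}.
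\end{equation}
If $\ell(x_j)>s$, it follows that
\[
 \ell(x'_j)-s-d\ge\ell(x_j)-s-\vartheta\{\ell(y_j)-s+1\}_+.
\]
The function $\chi$ is nondecreasing, has Lipschitz constant
$1/\varepsilon$ and takes values in $[0,1]$. Also
$\min(1,\vartheta u_+/\varepsilon)\le\min(1,\vartheta/\varepsilon)(u+1)_+$.
Hence
\[
 \chi\{\ell(x_j')-s-d\}\ge\chi\{\ell(x_j)-s\}
 -\min(1,\vartheta/\varepsilon)\{\ell(|y_j|)-s+2\}_+.
\]
This is trivially true when $\ell(x_j)\le s$. Summing over $j$ gives
\[
 h_{s+d}(x')\ge e^d\{\lambda-\min(1,\vartheta/\varepsilon)G_s(y)\}
 \ge\lambda e^d\{1-\tfrac12\min(1,d)\}\ge\lambda.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}

It suffices to treat one-sided tests and, by enlarging $C$, levels below
an absolute constant. Put $\varepsilon=\sqrt\alpha$ and
$\lambda=e^{-\varepsilon}/\alpha$. We may assume that $\log\lambda>8$ and
that $\varepsilon\lambda$ exceeds any fixed constant. Let
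\[
 \sigma(x)=\min\{s:h_s(x)\ge\lambda\},\qquad\min\varnothing=\infty.
\]
Since $h_s\le e^s$, we have $\sigma\ge\log\lambda$. A Simes crossing at
rank $k$ gives $h_s(Z)\ge\lambda$ at $s=\log\{m/(k\alpha)\}-\varepsilon$.
Therefore
\begin{equation}\label{eq:shares}
 \lambda F^+_\Sigma(\alpha)\le\E[h_{\sigma(Z)}(Z);\sigma(Z)<\infty]
 =\frac1m\sum_{i=1}^m\E I_i,\qquad
 I_i=\int_0^\infty\kappa\{u-\sigma(u)\}\,du.
\end{equation}
Here we integrated the $i$th summand over $u=\ell(Z_i)$, abbreviated
$\sigma(u)=\sigma(Y+\zeta(u)v)$, and put
\[
 \kappa(t)=e^{-t}\chi(t)\le e^{-t}\one\{t>0\},\qquad\kappa(-\infty)=0.
\]
We show that $\E I_i\le1+C/(\varepsilon\lambda)$ for each $i$. Then
\eqref{eq:shares} gives
$F^+_\Sigma(\alpha)\le e^{\sqrt\alpha}\alpha(1+C\sqrt\alpha)$, as
required.

Only values $u>\sigma(u)\ge\log\lambda$ contribute to $I_i$. By
\eqref{eq:ell} and the concavity of $\zeta$,
\begin{equation}\label{eq:theta}
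 \vartheta(u,u'):=\frac{\zeta(u')}{\zeta(u)}-1
 \le\frac{u'-u}{\zeta(u)^2}\le\frac{u'-u}{u-2}\qquad(2<u\le u').
\end{equation}
We split $I_i$ according to whether the residual is quiet at the
threshold $\sigma(u)$.

\paragraph{Quiet residuals.}
Fix $Y$, and put
\[
 \mathcal Q=\{u:u>\sigma(u),\ G_{\sigma(u)}(Y)\le\varepsilon\lambda/2\},
 \qquad
 \beta=\min\Bigl\{1,\frac2{\varepsilon\lambda}\sup_{s\ge3}G_s(Y)\Bigr\}.
\]
For $u<u'$ in $\mathcal Q$, apply Lemma~\ref{lem:ray} with
$x=Y+\zeta(u)v$, $y=Y$, $s=\sigma(u)$ and $\vartheta=\vartheta(u,u')$.
Since $x+\vartheta(x-y)=Y+\zeta(u')v$, it gives
\[
 \sigma(u')\le\sigma(u)+\beta'(u'-u),\qquad
 \beta'=\frac\beta{\log\lambda-2}\le\frac12.
\]
The map $u\mapsto u-\sigma(u)$ on $\mathcal Q$ thus multiplies distances
by at least $1-\beta'$. The preimage of an interval of length $l$ has
measure at most $l/(1-\beta')$. Consequently
\[
 \int_{\mathcal Q}\kappa\{u-\sigma(u)\}\,du
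 \le\frac1{1-\beta'}\int_\R\kappa\le1+2\beta'.
\]
Integrating the tail bound in Lemma~\ref{lem:wei} gives
$\E\beta\le C\log(\varepsilon\lambda)/(\varepsilon\lambda)$. This part of
$\E I_i$ is therefore at most $1+C/(\varepsilon\lambda)$.

\paragraph{Other residuals.}
For $b\in\{8,16,\dots\}$, define the closed symmetric convex set
\[
 B_b=\Bigl\{y:\max_{b\le s\le2b}G_s(y)\le\varepsilon\lambda/2\Bigr\},
 \qquad p_b=\Prob(Y\notin B_b).
\]
By \eqref{eq:anderson},
$p_b\le\Prob\{\max(S_{b/2},S_b)>\varepsilon\lambda/(4e^2)\}$.
Lemma~\ref{lem:scales} gives
\begin{equation}\label{eq:sum}
 \sum_bp_b\le\frac C{\varepsilon\lambda}\le\frac12.
\end{equation}
The remaining part of $\E I_i$ is at most $\sum_bJ_b$, where
\[
 J_b=\E\int_0^\infty\one\{Y\notin B_b,\ b<\sigma(u)\le2b\}\,
 \kappa\{u-\sigma(u)\}\,du.
\]
It remains to prove $J_b\le Cp_b$.

Fix $b$. For integers $n\le2b$, put
\[
 D(n,u)=B_b\cup\{y:h_s(y+\zeta(u)v)<\lambda\text{ for all }s\in[b,n]\},
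 \qquad q(n,u)=\Prob\{Y\notin D(n,u)\}.
\]
The interval $[b,n]$ is empty when $n<b$. The sets $D(n,u)$ decrease in
$n$, and $0\le q\le p_b$.

Let $u\ge b-2$, $\vartheta=\vartheta(u,u+2)$ and
$\theta=\vartheta/(1+\vartheta)$. By \eqref{eq:theta},
$\theta\le\vartheta\le4/b\le1$. We claim that
\begin{equation}\label{eq:inclusion}
 (1-\theta)D(n,u+2)+\theta B_b\subset D(n-1,u).
\end{equation}
Take $y_1\in D(n,u+2)$ and $y_2\in B_b$, and put
$y=(1-\theta)y_1+\theta y_2$. If $y_1\in B_b$, then $y\in B_b$ by
convexity. Otherwise let $x=y+\zeta(u)v$, so that
\[
 x+\vartheta(x-y_2)=y_1+\zeta(u+2)v.
\]
If $h_s(x)\ge\lambda$ for some $s\in[b,n-1]$, Lemma~\ref{lem:ray} with
$\beta=1$ gives $h_{s+\vartheta}(y_1+\zeta(u+2)v)\ge\lambda$. Since
$s+\vartheta\in[b,n]$, this contradicts the choice of $y_1$ and proves
the claim.

Apply \eqref{eq:PL} to \eqref{eq:inclusion}, and use
$(1-p_b)^\theta\ge1-2\theta p_b$. The result is
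\begin{equation}\label{eq:q}
 q(n-1,u)\le q(n,u+2)+8p_b/b.
\end{equation}

If $Y\notin B_b$ and $\sigma(u)\in(n,n+1]$, with $b\le n<2b$, then
$Y\in D(n,u)\setminus D(n+1,u)$. In that case also
$\kappa\{u-\sigma(u)\}\le e^{n+1-u}\one\{u>n\}$. Substituting $u=n+t$
gives
\[
 J_b\le\int_0^\infty e^{1-t}\sum_{n=b}^{2b-1}\{q(n+1,n+t)-q(n,n+t)\}\,dt.
\]
For fixed $t$, write $a_n=q(n+1,n+t)$. By \eqref{eq:q},
$q(n,n+t)\ge a_{n-2}-8p_b/b$. The sum is therefore at most
\[
 \sum_{n=b}^{2b-1}(a_n-a_{n-2})+8p_b\le10p_b.
\]
Thus $J_b\le10e\,p_b$, and \eqref{eq:sum} completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:square}}

Again it suffices to treat one-sided tests and small $\alpha$. Put
$\lambda=1/\alpha$ and $T=\log(m/\alpha)$. Replace $\chi(u)$ by
$\one\{u\ge0\}$ in the definitions of $h_s$, $\sigma$ and $\kappa$. The
bound \eqref{eq:shares} still holds. For $u\ge T$, test $i$ alone gives
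$\sigma(u)\le T$. Hence $I_i\le1+\log m$ always.

Let $d=\min\{1,2\lambda^{-1}\sup_{s\ge3}G_s(Y)\}$, and suppose $d<1$. Put
\[
 u_1=\min\{u:\sigma(u)\le u\}\le T,\qquad s=\sigma(u_1),\qquad
 u_2=\ell\{(1+d)\zeta(u_1)\}.
\]
The minimum is attained because the count is upper semicontinuous, and
\eqref{eq:ell} gives $u_2-u_1\le CTd$. For $u\ge u_2$, we have
$\vartheta(u_1,u)\ge d$. By \eqref{eq:extrap}, a coordinate that is
counted at threshold $s$ for $u_1$, and has $\ell(Y_j)\le s-1$, is
counted at threshold $s+d$ for $u$. The coordinates with $\ell(Y_j)>s-1$
contribute at most $G_s(Y)\le d\lambda/2$ to $h_s$. Since
$e^d(1-d/2)\ge1$, we obtain $\sigma(u)\le u_1+d$. Therefore
\[
 I_i\le u_2-u_1+e^d\le1+CTd.
\]
The bound $I_i\le1+CTd$ also holds when $d=1$. Finally,
Lemma~\ref{lem:wei} gives $\E d\le C\alpha\log(1/\alpha)$.\qed

\section{Proof of the exact inequality}\label{app:exact}

All p-values in this appendix are two-sided. Assume $m\ge2$ and
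$\alpha\le m^{-A}$. Put
\[
 r=\tfrac1{100},\qquad t=\alpha/m,\qquad L=\log(1/\alpha),\qquad
 c_p=\barPhi^{-1}(p/2),\qquad c=c_\alpha.
\]
The letter $M$ denotes a quantity $(mL)^C$, where $C$ is independent of
$A$ and may change at each occurrence. For each fixed $\kappa>0$, the
product $M\alpha^\kappa$ is as small as we wish, uniformly in $m$ and
$\alpha$, once $A$ is large. We increase $A$ finitely many times without
further comment.

The inequalities $z\le\phi(z)/\barPhi(z)\le z+1$ for $z\ge0$ give
\begin{equation}\label{eq:quant}
 1.98L\le c^2\le2L,\qquad c_t^2\le2\log(1/t),\qquad
 c_t-c\le\frac{\log m}c\le\frac c{100}.
\end{equation}
They also give $c_p-c_{p'}\ge\log(p'/p)/(c_t+1)$ for
$t\le p\le p'\le\alpha$. Consecutive thresholds $c_{kt}$, $1\le k\le m$,
thus differ by at least
\[
 \gamma=\frac1{m(c_t+1)}\ge\frac1M.
\]

We use the usual leave-one-out identity. Partition the tests into groups,
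where group $i$ consists of $w_i$ identical p-values $P_i$. Singletons
are always allowed. Let $\tau_i$ be $t$ times the largest crossing rank
after the p-values in group $i$ are set to zero. The BH procedure rejects
this group exactly when $P_i\le\tau_i$, and it then makes $\tau_i/t$
rejections. Hence
\begin{equation}\label{eq:loo}
 F_\Sigma(\alpha)=t\sum_iw_iI_i,\qquad
 I_i=\E\frac{\one\{P_i\le\tau_i\}}{\tau_i}.
\end{equation}
If the groups are independent, every $I_i$ equals one. This proves
equality on $\mathcal E_m$.

\subsection{A pair of intermediate correlation}

\begin{lemma}\label{lem:middle}
If $r\le|\Sigma_{ij}|\le1-\alpha$ for some pair, then
$F_\Sigma(\alpha)<\alpha$.
\end{lemma}

\begin{proof}
Use \eqref{eq:loo} with singletons. For any index $i$, let $\tau(p)$ be
the value of $\tau_i$ at the point $Y+c_pv$. By symmetry, $I_i=\E J$,
where
\[
 J=\int_0^1\frac{\one\{p\le\tau(p)\}}{\tau(p)}\,dp\le m.
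\]
Let $\mathcal G=\{\max_l|Y_l|<c\}$, so that
$\Prob(\mathcal G^c)\le m\alpha$. On $\mathcal G$, each convex function
$z\mapsto|Y_l+zv_l|$ starts below every threshold. Once it reaches a
threshold on $z\ge0$, it stays above it. Thus $\tau$ is nonincreasing.
The set $\{p\le\tau(p)\}$ is an interval with right endpoint
$p_1\in[t,\alpha]$. With $\tau_1=\tau(p_1-)$, we get
$J\le p_1/\tau_1\le1$. In particular, $I_i\le1+m^2\alpha$ for every $i$.

Now let $(i,j)$ be the given pair. Change a sign so that
$\rho=\Sigma_{ij}>0$, and put
\[
 \delta=1-\rho,\qquad\eta=\sqrt\delta/c,\qquad
 \mathcal W=\{\delta c-2\eta\le Y_j\le\delta c-\eta\}.
\]
On $\mathcal W$, for $z=c_p\ge c$, the $j$th coordinate satisfies
\[
 \rho(z-c)+c-2\eta\le Y_j+\rho z\le z-\eta.
\]
The left side exceeds one, so the upper bound gives $P_j\ge e^\eta p$.
The lower bound gives $P_j\le t$ when $z\ge z_0:=c+(c_t-c+2\eta)/r$. By
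\eqref{eq:quant}, $z_0-c\le(\log m+2)/(rc)$ and $z_0+1\le2c$. Therefore
$p_0=2\barPhi(z_0)$ satisfies $\alpha/M\le p_0<t$.

Suppose that $\mathcal G\cap\mathcal W$ occurs. If
$p_1\le e^{-\eta/2}\tau_1$, then $J\le e^{-\eta/2}$. Otherwise
$P_j>\tau_1$ for $p$ just below $p_1$, so $j$ is not among the $\tau_1/t$
tests counted there. For $p\le p_0$, all those tests are still counted,
and $P_j\le t$. Hence $\tau(p)\ge\tau_1+t$, and
\[
 J\le1-p_0\Bigl(\frac1{\tau_1}-\frac1{\tau_1+t}\Bigr)
 \le1-\frac{p_0}{m\alpha}.
\]
In both cases $J\le1-\sqrt\delta/M$.

The variable $Y_j$ has variance $\delta(2-\delta)$. The interval defining
$\mathcal W$ has length $\eta$, and $y^2\le\delta^2c^2+4\eta^2$ on it.
Since $c^2\le2L$, it follows that
$\Prob(\mathcal W)\ge\alpha^{\delta/(2-\delta)}/M$. For
$\alpha\le\delta\le1/2$, we have
$\sqrt\delta\,\alpha^{\delta/(2-\delta)}\ge\alpha^{5/6}$. For
$1/2\le\delta\le1-r$, the same quantity is at least $\alpha^{1-r}/2$.
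Summing over all indices gives
\[
 \sum_lI_l\le m+m^3\alpha+m\alpha-\alpha^{1-r}/M<m.\qedhere
\]
\end{proof}

\subsection{Nearly identical statistics}

Suppose now that every pair has $|\Sigma_{ij}|<r$ or
$|\Sigma_{ij}|>1-\alpha$. The second relation is transitive: by the
triangle inequality in $L^2$, two such steps give an absolute correlation
of at least $1-4\alpha>r$. It therefore defines classes. Change signs so
that the correlations within each class are positive, and let
$\delta<\alpha$ be the largest value of $1-\Sigma_{ij}$ within a class.

Let $X_B$ be the mean of the statistics in class $B$, divided by its
standard deviation. The variance of this mean lies in $[1-\delta,1]$.
Hence $X_B$ has absolute correlation at most $2r$ with each statistic
outside $B$ and with each other $X_{B'}$. Form $Z^*$ by replacing every
statistic in $B$ by $X_B$, and call its covariance $\Sigma^*$.

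\begin{lemma}\label{lem:contract}
If $\delta>0$, then $F_\Sigma(\alpha)<F_{\Sigma^*}(\alpha)$.
\end{lemma}

\begin{proof}
Suppose that $Z$ rejects and that all differences within classes are
smaller than $\gamma$ in absolute value. Let $k$ be the largest crossing
rank. Exactly $k$ statistics reach $c_{kt}$ in absolute value. They form
a union of classes, since an omitted member of one of their classes would
give a crossing at rank $k+1$. The signs agree within each of these
classes, so $|X_B|\ge c_{kt}$ and $Z^*$ rejects. A fourth-moment bound
for the differences now gives
\begin{equation}\label{eq:gain}
 \Prob(Z\text{ rejects},\ Z^*\text{ accepts})
 \le12m^2\delta^2/\gamma^4\le M\alpha^{3/2}\sqrt\delta.
\end{equation}

For the reverse event, choose a class $B$ containing a pair $(i,j)$ that
attains $\delta$. Put $w=|B|\ge2$ and $X=X_B$. For $l\in B$, write
$Z_l=b_lX+V_l$, with the vector $V$ independent of $X$. Then
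\[
 1-\delta\le b_l\le1,\qquad\sum_{l\in B}V_l=0,\qquad
 \Var V_l\le2\delta,\qquad\Var(V_i-V_j)\ge2\delta-\delta^2\ge\delta.
\]
With probability at least $0.3$, we have $|V_i-V_j|\ge\sqrt\delta$. The
zero sum then forces $\min_lV_l\le-\sqrt\delta/m$. Also
$\Prob(\max_l|V_l|\ge\gamma/2)\le8m\delta/\gamma^2\le0.1$.

Consider the strip $c_{wt}\le X<c_{wt}+\sqrt\delta/m$, which has
probability at least $\alpha\sqrt\delta/M$. Given $X$ in this strip, each
statistic outside $B$ has variance at most one and mean at most $c/10$ in
absolute value. The conditional probability that any of them reaches $c$
in absolute value is at most $me^{-0.4c^2}\le0.1$.

Thus, with conditional probability at least $0.1$, no outside statistic
reaches $c$ in absolute value, every $l\in B$ has $|Z_l|<c_{(w-1)t}$, and
some $l\in B$ has $0<Z_l<c_{wt}$. On this event $Z$ has no crossing,
whereas $Z^*$ crosses at rank $w$. Its probability is at least
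$\alpha\sqrt\delta/M$, which exceeds \eqref{eq:gain}.
\end{proof}

\subsection{Weakly correlated classes}

\begin{lemma}\label{lem:weak}
Suppose the $m$ statistics consist of $w_i$ copies of $X_i$,
$1\le i\le q$, and that the correlations $\rho_{ij}$ between distinct
$X_i$ satisfy $|\rho_{ij}|\le2r$. Then the terms of \eqref{eq:loo}
satisfy
\[
 I_i\le1-\frac{\alpha^{1.1}}M\sum_{j\ne i}\rho_{ij}^2.
\]
\end{lemma}

\begin{proof}
The integrand defining $I_i$ is bounded, and its discontinuities lie on
coordinate hyperplanes of probability zero. Thus $I_i$ is continuous in
the correlations, and we may assume that $X$ is nonsingular.

Fix $i$. Let $\tau^0=w_it$ be the value of $\tau_i$ when all other
p-values are set to one. Let $\tau^j$ be its value when, among the other
groups, only group $j$ is kept. With $W_j=(w_i+w_j)t$, we have
$\tau^j=W_j$ if $P_j\le W_j$, and $\tau^j=\tau^0$ otherwise. For
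$1\le k\le m$, define a function of $X_{-i}$ by
\[
 f_k=\one\{\tau_i=kt\}-\one\{\tau^0=kt\}
 -\sum_{j\ne i}\bigl(\one\{\tau^j=kt\}-\one\{\tau^0=kt\}\bigr).
\]
It is even, bounded by $m+1$, and constant on the cells of the grid
formed by the points $\pm c_{lt}$. It vanishes unless at least two of its
arguments reach $c$ in absolute value. Moreover, $\sum_kf_k=0$. Since
$I_i=\sum_k\Prob(\tau_i=kt\mid P_i\le kt)$, we obtain
\begin{equation}\label{eq:expand}
 I_i=1-\sum_{j\ne i}d_j+\sum_{k=1}^m\E[f_k\mid P_i\le kt],
\end{equation}
where
$d_j=\Prob(P_j\le W_j\mid P_i\le w_it)-\Prob(P_j\le W_j\mid P_i\le W_j)$.

\paragraph{The pair terms.}
Write $\rho=|\rho_{ij}|$, $\nu=\sqrt{1-\rho^2}$, $W=W_j$ and
$Q(z)=\Prob(P_j\le W\mid X_i=z)$. For $z\ge0$,
\[
 Q'(z)=\frac\rho\nu\,\phi\Bigl(\frac{c_W-\rho z}\nu\Bigr)
 \bigl(1-e^{-2\rho zc_W/\nu^2}\bigr)\ge0.
\]
On $[c,c_t]$, this is at least
$\rho^2\phi(c_t/\nu)\ge\rho^2\alpha^{1.1}/M$, by \eqref{eq:quant}. We
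have
\[
 d_j=\int_0^\infty Q'(z)\bigl\{\Prob(|X_i|>z\mid P_i\le w_it)
 -\Prob(|X_i|>z\mid P_i\le W)\bigr\}\,dz.
\]
The difference in braces is nonnegative. It is at least $1/(2m)$ on
$[c_{W-t/2},c_{w_it}]$, an interval of length at least $1/M$. Hence
\begin{equation}\label{eq:pair}
 d_j\ge\rho_{ij}^2\,\alpha^{1.1}/M.
\end{equation}

\paragraph{The remainder.}
Write $X_{-i}=Y+X_iv$, where $v_j=\rho_{ij}$. Let $Y$ have covariance
$\Omega$ and density $\varphi$, and put $\psi_k(z)=\E f_k(Y+zv)$. This
function is smooth and even, and
\[
 \psi_k''(z)=\sum_{j,l}v_jv_lD_{jl},\qquad
 D_{jl}=\int f_k(y+zv)\,\partial_j\partial_l\varphi(y)\,dy.
\]
We claim that
\begin{equation}\label{eq:D}
 |D_{jl}|\le M\bigl(\alpha^{3/2}+\one\{|z|>3c\}\bigr).
\end{equation}

Every $2\times2$ principal submatrix of $\Omega$ has eigenvalues in
$[0.97,1.03]$. Given $X_i=z$, the density of a pair $(X_j,X_l)$ is
therefore bounded by $C$. If $|z|\le3c$, the conditional means are at
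most $0.06c$ in absolute value. The density at $(a,b)$, for
$|a|,|b|\ge c$, is then at most $Ce^{-0.42(a^2+b^2)}$. Both this bound
and its integral over $|b|\ge c$ are at most $C\alpha^{3/2}$.

For $j\ne l$, integrate in $y_j$ and $y_l$ over the grid cells. This
writes $D_{jl}$ as a sum over at most $4m^2$ pairs of grid points. Each
term is the conditional density of $(X_j,X_l)$ at that pair, times the
conditional mean of a mixed jump of $f_k$. The jump is at most $4(m+1)$
in absolute value, so \eqref{eq:D} follows.

For $j=l$, use the identity
\[
 \Omega_{jj}\,\partial_j^2\varphi
 =-\partial_j(y_j\varphi)-\sum_{l\ne j}\Omega_{jl}\,\partial_j\partial_l\varphi.
\]
The mixed derivatives have just been bounded. The first term contributes
a sum over at most $2m$ grid points $a$. Up to sign, each summand is
$a-zv_j$, times the conditional density of $X_j$ at $a$, times the
conditional mean of the jump of $f_k$ there. It is at most $M$ in
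absolute value for every $z$. The jump vanishes unless $|X_l|\ge c$ for
some $l\ne i,j$. When $|z|\le3c$, the integrated density bound above
therefore reduces the estimate to $M\alpha^{3/2}$. This proves
\eqref{eq:D}.

Since $\psi_k'(0)=0$, Taylor's formula gives
\[
 |\psi_k(z)-\psi_k(0)|\le M\|v\|^2z^2
 \bigl(\alpha^{3/2}+\one\{|z|>3c\}\bigr).
\]
Also $\E[X_i^2\mid P_i\le kt]\le M$ and
$t^{-1}\E[X_i^2\one\{|X_i|>3c\}]\le M\alpha^{3/2}$. Because
$\sum_k\psi_k(0)=0$, the last sum in \eqref{eq:expand} is at most
$M\alpha^{3/2}\|v\|^2$ in absolute value. This is at most half the sum of
the lower bounds \eqref{eq:pair}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

If Lemma~\ref{lem:middle} applies, the inequality is strict. Otherwise
form the classes and the vector $Z^*$ as above. Lemma~\ref{lem:weak} and
\eqref{eq:loo} give $F_{\Sigma^*}(\alpha)\le\alpha$, with equality only
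if the variables $X_B$ are independent. If $\delta>0$,
Lemma~\ref{lem:contract} gives $F_\Sigma(\alpha)<\alpha$. If $\delta=0$,
then $Z$ and $Z^*$ have the same p-values, and equality requires
$\Sigma\in\mathcal E_m$. The converse was noted after
\eqref{eq:loo}.\qed

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}
\bibitem[Benjamini and Yekutieli(2001)]{by}
Y.~Benjamini and D.~Yekutieli. The control of the false discovery rate in
multiple testing under dependency. \emph{Ann. Statist.} 29, 1165--1188,
2001.
\bibitem[Bodnar and Dickhaus(2017)]{bodnar}
T.~Bodnar and T.~Dickhaus. On the Simes inequality in elliptical models.
\emph{Ann. Inst. Statist. Math.} 69, 215--230, 2017.
\bibitem[Chi et~al.(2025)]{chi}
Z.~Chi, A.~Ramdas and R.~Wang. Multiple testing under negative
dependence. \emph{Bernoulli} 31, 2025.
\bibitem[Dobriban(2026)]{dobriban}
E.~Dobriban. The Benjamini--Hochberg procedure can fail to control the
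FDR for correlated two-sided Gaussian tests. arXiv:2607.12208, 2026.
\bibitem[Hochberg(1988)]{hochberg}
Y.~Hochberg. A sharper Bonferroni procedure for multiple tests of
significance. \emph{Biometrika} 75, 800--802, 1988.
\bibitem[Hommel(1988)]{hommel}
G.~Hommel. A stagewise rejective multiple test procedure based on a
modified Bonferroni test. \emph{Biometrika} 75, 383--386, 1988.
\bibitem[Lei(2026)]{lei}
L.~Lei. How much can Gaussian dependence inflate the Benjamini--Hochberg
procedure's FDR? arXiv:2607.14812, 2026.
\bibitem[Lyu and Wang(2026)]{lyuwang}
C.~Lyu and R.~Wang. On the false discovery rate of one-sided p-values
under Gaussian dependence. arXiv:2611.19589, 2026.
\bibitem[Pr\'ekopa(1973)]{prekopa}
A.~Pr\'ekopa. On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)} 34, 335--343, 1973.
\bibitem[Samuel-Cahn(1996)]{samuelcahn}
E.~Samuel-Cahn. Is the Simes improved Bonferroni procedure conservative?
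\emph{Biometrika} 83, 928--933, 1996.
\bibitem[Sarkar(1998)]{sarkar}
S.~K. Sarkar. Some probability inequalities for ordered MTP$_2$ random
variables: a proof of the Simes conjecture. \emph{Ann. Statist.} 26,
494--504, 1998.
\bibitem[Simes(1986)]{simes}
R.~J. Simes. An improved Bonferroni procedure for multiple tests of
significance. \emph{Biometrika} 73, 751--754, 1986.
\bibitem[Su(2018)]{su}
W.~J. Su. The FDR-linking theorem. arXiv:1812.08965, 2018.
\bibitem[Wei(2026)]{wei}
Z.~Wei. Uniform FDR consistency of the Benjamini--Hochberg procedure
under Gaussian dependence. arXiv:2611.40273, 2026.
\bibitem[Zhang(2026)]{zhang}
X.~Zhang. Exact Simes inequalities for two-sided Gaussian tests.
arXiv:2611.02513, 2026.
\end{thebibliography}
\end{document}
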